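\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\newcommand{\LL}{\mathrm{L}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\LPR}{\LL(\wp(\RR))}
\newcommand{\VLPR}{\text{``}V=\LL(\wp(\RR))\text{''}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\pr}{\mathrm{p}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{Q}[defn]{Question}
\newtheorem{claim}{Claim}
\newtheorem{case}{Case}
\newtheorem*{introA}{Theorem~\ref{thm:rigidity}}
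\newtheorem*{introB}{Theorem~\ref{thm:forcing}}
\newtheorem*{introC}{Theorem~\ref{thm:cofinality}}
\newtheorem*{introD}{Theorem~\ref{thm:collapse}}

\begin{document}

\title[Nested models of real determinacy]{Nested models of real determinacy and forcings adding a real}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that under $\ZF+\AD^++\AD_{\RR}+\VLPR$, the only inner model of $\AD^+$ which computes $\Theta$ correctly is $V$ itself. The inner model is not assumed to contain all the reals. It follows that over such a universe, no proper set generic extension satisfies $\AD+\VLPR$. This is a partial answer, for posets of arbitrary size, to a question of Ikegami and Trang~\cite[Question~6.1]{IT}. We also prove in $\ZF$ that if a generic extension has a new real and satisfies $\AD$, then its $\omega_1$ is weakly Mahlo in the ground model. This strengthens a theorem of Woodin.
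\end{abstract}

\maketitle

\section{Introduction}

This paper is about pairs of models of the Axiom of Determinacy ($\AD$), one contained in the other. The motivating example is a model of $\AD$ together with one of its generic extensions.

If the two models have the same reals, then they are easy to compare. By Wadge's Lemma, the sets of reals of the smaller model form an initial segment of those of the larger one. So the models have the same sets of reals as soon as they agree on $\Theta$, the least non-zero ordinal onto which the reals cannot be mapped. If the reals are allowed to differ, then this comparison breaks down. A strategy in the larger model need not belong to the smaller one, and a strategy in the smaller model need not win against new reals.

Ikegami and Trang~\cite[Question~6.1]{IT} asked whether every poset which adds a real to a model of $\AD$ must destroy $\AD$. This is so for wellorderable posets, by an argument that Chan and Jackson~\cite[Section~3]{CJ} found in discussion with Goldberg. It is also so for posets which are surjective images of $\RR$. That was proved by Chan and Jackson~\cite{CJ} when $\Theta$ is regular and by Ikegami and Trang~\cite[Theorem~4.1]{IT} in general. For arbitrary posets, there are some necessary conditions. Woodin showed that a poset which adds a real and preserves $\AD$ collapses $\omega_1$ (see \cite[Section~6]{IT}). Such a poset also adds, at each partition cardinal of the extension, a club with no club subset in the ground model (see \cite[Lemma~2.10]{CJ}). Finally, over the \emph{natural models} of determinacy, those of $\ZF+\AD^++\VLPR$, a poset preserving $\AD$ cannot increase $\Theta$ (\cite[Theorem~3.1]{IT}).

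The last result leads to a problem which does not mention forcing: can two distinct natural models be nested and have the same $\Theta$? Our main theorem says that they cannot if either of them satisfies $\AD_{\RR}$, the determinacy of games on the reals:

\begin{introA}
Assume $\ZF+\AD+\VLPR$. Let $M$ be an inner model of $\ZF+\AD^+$ with $\Theta^M=\Theta$. If $\AD^++\AD_{\RR}$ holds in at least one of $M$ and $V$, then $M=V$.
\end{introA}

No smaller value of $\Theta^M$ would suffice, as the models $\LL(C,\RR)$ for $C\subseteq\RR$ show. For forcing, we obtain the following, with no restriction on the poset:

\begin{introB}
Assume $\ZF+\AD^++\AD_{\RR}+\VLPR$. Let $\PP$ be any poset and $G$ be a $\PP$-generic filter over $V$ such that $\AD$ holds in $V[G]$. If $V\subseteq\LPR^{V[G]}$, then $V[G]$ has no new real and no new set of reals. In particular, if $V[G]$ satisfies $\VLPR$, then $V[G]=V$.
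\end{introB}

Thus every non-trivial forcing destroys the theory $\ZF+\AD^++\AD_{\RR}+\VLPR$. By contrast, when $\Theta$ is regular, a model of this theory does have proper generic extensions satisfying $\AD$ (\cite[Theorem~5.1]{IT}).

The main step toward these theorems is that an inner model which omits a real cannot give cofinality $\omega$ to an ordinal below $\Theta$ unless $\HOD$, relativized to a suitable parameter, does so too:

\begin{introC}
Assume $\ZF+\AD^++\AD_{\RR}+\VLPR$. Let $M$ be an inner model of $\ZF$ with $\RR\not\subseteq M$, and let $\zeta<\Theta$ have cofinality $\omega$ in $M$. If $S$ is a set of ordinals and $\zeta^{\omega}\cap M$ is $\OD_S$, then $\zeta$ has cofinality $\omega$ in $\HOD_S$.
\end{introC}

The idea is as follows. By a theorem of Veli\v{c}kovi\'{c} and Woodin~\cite{VW}, the reals of such an $M$ are eventually dominated by a single real. So $M$ singles out a bounded rate of growth for cofinal $\omega$-sequences in $\zeta$, and we show that a definable bounded rate of growth yields a definable cofinal sequence. To prove Theorem~\ref{thm:rigidity}, we apply this to a relativized version $\theta(S)$ of $\Theta$, which is regular in $\HOD_S$. A comparison of the Suslin sets of the two models shows that $\theta(S)$ must have cofinality $\omega$ in $M$.

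Our last theorem needs neither $\AD^+$ nor $\AD_{\RR}$, and it needs no determinacy in the ground model. It strengthens the theorem of Woodin mentioned above:

\begin{introD}
Assume $\ZF$. Let $G$ be set generic over $V$, and suppose that $V[G]$ has a new real and satisfies $\AD$. Then in $V$, the ordinal $\omega_1^{V[G]}$ is a weakly Mahlo limit of weakly Mahlo cardinals.
\end{introD}

We do not settle the question of Ikegami and Trang in full. Theorem~\ref{thm:forcing} does not cover ground models such as $\LL(\RR)$, where $\AD_{\RR}$ fails. Nor does it cover extensions whose $\LPR$ fails to contain the ground model. See Section~\ref{sec:Q}.

The closest earlier work on inner models omitting a real is \cite{VW}. Besides their theorem on superperfect sets, we use in Section~\ref{sec:collapse} their idea of evaluating one collapse name by many generic filters (\cite[Lemma~1]{VW}). They also state a result on inner models of $\LL(\RR)$ which contain a Suslin prewellordering of length $\omega_1$ (\cite[Theorem~9]{VW}), which is not used here. The combination of Vop\v{e}nka algebras and Turing cones in Section~\ref{sec:cofinality} comes from Woodin's proofs of dichotomy theorems under $\AD^+$; see \cite{CK} and \cite{Chan}.

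\section{Basic notions and facts}\label{sec:basic}

This section fixes notation and collects the results on which the proofs rely. Our general references are \cite{Jech}, \cite{Kanamori}, and \cite{Mos}. For $\AD^+$, see \cite{Larson}.

We let $\RR=\omega^{\omega}$ and identify $\RR\times\RR$ with $\RR$. An \emph{inner model} is a transitive model of $\ZF$ which is contained in $V$ and contains all the ordinals. We never need it to be a definable class, since only its rank initial segments matter. We write $\LL(P)$ for the least inner model having $P$ as an element.

\begin{defn}
${}$
\begin{enumerate}
\item A set is $\OD_{a_1,\ldots,a_n}$ if it is definable from $a_1,\ldots,a_n$ and ordinals. For a set $S$ of ordinals, $\HOD_S$ is the class of hereditarily $\OD_S$ sets. We call a set \emph{$S$-definable} if it is $\OD_{S,x}$ for some real $x$.
\item For a set $S$ of ordinals, $\theta(S)$ is the least non-zero ordinal which is not the range of an $\OD_S$ function on $\RR$.
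\item Let $\kappa$ be an infinite ordinal. A set of reals is \emph{$\kappa$-Suslin} if it is the projection $\pr[T]$ of a tree $T$ on $\omega\times\kappa$. It is \emph{Suslin} if it is $\kappa$-Suslin for some $\kappa$. We call $\kappa$ a \emph{Suslin cardinal} if for some $B$, it is the least infinite ordinal such that $B$ is $\kappa$-Suslin.
\end{enumerate}
\end{defn}

The $\kappa$-Suslin sets are closed under continuous preimages. The projection of a tree $T$ does not change if we restrict $T$ to the ordinals occurring in the leftmost branches of the sections $T_x$. Hence for each Suslin cardinal $\kappa$, there are a tree $T$ on $\omega\times\kappa$ and a surjection from $\RR$ onto $\kappa$ which is definable from $T$. In particular, $\kappa<\Theta$.

\begin{defn}
Let $\zeta$ be a limit ordinal.
\begin{enumerate}
\item A \emph{ladder in $\zeta$} is a function $s\colon\omega\to\zeta$ with cofinal range.
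\item A set $\mathcal{L}\subseteq\zeta^{\omega}$ is \emph{bounded} if there is a $t\in\zeta^{\omega}$ such that every $s\in\mathcal{L}$ satisfies $s(n)\le t(n)$ for all but finitely many $n$.
\item $\WO$ is the set of reals coding wellorders of $\omega$. For $w\in\WO$, we write $|w|$ for its order type and $|k|_w$ for the position of $k$ in it. A pair $(w,y)\in\WO\times\RR$ \emph{codes} the function $n\mapsto|y(n)|_w$ from $\omega$ to $|w|$.
\end{enumerate}
\end{defn}

We use the following consequences of $\ZF+\AD$ without comment: countable choice for sets of reals, Martin's theorem on Turing cones, and Wadge's Lemma. The last says that for any $B,C\subseteq\RR$, either $B$ is a continuous preimage of $C$, or $C$ is a continuous preimage of $\RR\setminus B$. Also, every wellorderable set of reals is countable. So $\wp(\alpha)\cap W$ is countable whenever $W$ is an inner model of $\ZFC$ and $\alpha<\omega_1$.

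\begin{thm}[Martin, Woodin]\label{thm:allSuslin}
Assume $\ZF+\AD$. Then every set of reals is Suslin if and only if $\AD^++\AD_{\RR}$ holds.
\end{thm}

\begin{proof}
See \cite{Larson}.
\end{proof}

In $\LPR$, every set is ordinal definable from a set of reals. So under $\ZF+\AD^++\AD_{\RR}+\VLPR$, every set is $\OD_S$ for some set $S$ of ordinals.

The next two lemmas are needed in both Section~\ref{sec:cofinality} and Section~\ref{sec:collapse}.

\begin{lem}\label{lem:bounded}
Assume $\ZF+\AD$. Let $M$ be an inner model with $\RR\not\subseteq M$, and let $\zeta$ have cofinality $\omega$ in $M$. Then $\zeta^{\omega}\cap M$ is bounded.
\end{lem}

\begin{proof}
Kechris~\cite{Kechris} proved that under $\AD$, every unbounded subset of $\omega^{\omega}$ contains a superperfect set. Veli\v{c}kovi\'{c} and Woodin~\cite[Theorem~1]{VW} proved that there is a partial recursive function which maps the triples from any superperfect set of increasing reals onto $2^{\omega}$. Since $M$ omits a real, the set of increasing reals of $M$ is therefore bounded. Hence $\RR^M$ is bounded, say by $d\in\omega^{\omega}$.

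Fix an increasing ladder $s_0\in M$ in $\zeta$. For $s\in\zeta^{\omega}\cap M$, let $f(n)$ be the least $m$ with $s(n)\le s_0(m)$. Then $f\in\RR^M$, so $s(n)\le s_0(d(n))$ for all but finitely many $n$.
\end{proof}

\begin{lem}\label{lem:generic}
Assume $\ZF$. Let $W$ be an inner model of $\ZFC$ and $\QQ\in W$ be a poset such that $\wp(\QQ)\cap W$ is countable. Suppose that in $W$, a condition $p$ forces that $\dot{s}$ is a ladder in $\gamma$. If the set
\[
\{\dot{s}^g\mid g\text{ is $\QQ$-generic over $W$ and }p\in g\}
\]
is bounded, then $W$ contains a ladder in $\gamma$.
\end{lem}

\begin{proof}
Let $t\in\gamma^{\omega}$ be a bound. For $q\le p$ and $n<\omega$, let $u_q(n)$ be the supremum of the ordinals $\xi$ such that some extension of $q$ forces $\dot{s}(n)=\xi$. Each function $u_q$ is in $W$. If all the values of some $u_q$ are less than $\gamma$, then $u_q$ is a ladder, because $q$ forces that it dominates $\dot{s}$ everywhere.

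So suppose that every $u_q$ takes the value $\gamma$. Given $q\le p$ and $m<\omega$, extend $q$ to a $q'$ deciding $\dot{s}\upharpoonright m$, and take $n$ with $u_{q'}(n)=\gamma$. Then $n\ge m$, and some extension of $q'$ forces $\dot{s}(n)>t(n)$. By alternating this step with meeting the countably many dense sets in $W$, we obtain a generic filter $g$ containing $p$ such that $\dot{s}^g(n)>t(n)$ for infinitely many $n$. This contradicts the choice of $t$.
\end{proof}

For Section~\ref{sec:cofinality}, we also need the following results.

\begin{thm}[Woodin]\label{thm:codes}
Assume $\ZF+\AD^++\VLPR$. Let $S$ be a set of ordinals and $B\subseteq\RR$ be $\OD_S$. Then there are an $\OD_S$ set $E$ of ordinals and a formula $\phi$ such that for all reals $z$, we have $z\in B$ if and only if $\LL[E,z]\models\phi[E,z]$.
\end{thm}

\begin{proof}
See \cite[Theorem~3.4]{CK}.
\end{proof}

\begin{thm}[Solovay]\label{thm:Solovay}
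Assume $\ZF+\AD_{\RR}$. Then there is an $\OD$ countably complete ultrafilter $\mu$ on $\wp_{\omega_1}(\RR)$ which is fine and normal. That is, each real belongs to almost every $\sigma$, and if $\emptyset\neq F(\sigma)\subseteq\sigma$ for almost every $\sigma$, then some real belongs to $F(\sigma)$ for almost every $\sigma$.
\end{thm}

\begin{proof}
See \cite[Section~3]{Solovay}. A set $\mathcal{A}$ is in $\mu$ if Player II wins the game in which the players alternately choose finite sets of reals and II tries to make the union belong to $\mathcal{A}$.
\end{proof}

\begin{lem}\label{lem:measure}
Assume $\ZF+\AD_{\RR}$ and let $0<\zeta<\Theta$. Then there is an $\OD$ fine countably complete ultrafilter $\mu_{\zeta}$ on $\wp_{\omega_1}(\zeta)$ such that every function $f$ with $f(\tau)\in\tau$ for almost every $\tau$ is constant almost everywhere.
\end{lem}

\begin{proof}
Let $\rho\colon\RR\to\zeta$ be a surjection and let $\mu_{\zeta}$ be the image of $\mu$ under $\sigma\mapsto\rho[\sigma]$. This ultrafilter is fine and countably complete. Given $f$ as in the statement, apply normality to $F(\sigma)=\{x\in\sigma\mid\rho(x)=f(\rho[\sigma])\}$ to see that $f$ is constant almost everywhere.

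To see that $\mu_{\zeta}$ is $\OD$, we check that it does not depend on $\rho$. Let $\rho'$ be another surjection. If $\rho[\sigma]\not\subseteq\rho'[\sigma]$ for almost every $\sigma$, then by normality there is a single real $x$ with $\rho(x)\notin\rho'[\sigma]$ for almost every $\sigma$. This contradicts fineness. By symmetry, $\rho[\sigma]=\rho'[\sigma]$ for almost every $\sigma$.
\end{proof}

We turn to the results needed in Section~\ref{sec:rigidity}.

\begin{thm}[Moschovakis]\label{thm:coding}
Assume $\ZF+\AD$. If $\rho$ is a surjection from $\RR$ onto an ordinal $\eta$, then there is an $\OD_{\rho}$ surjection from $\RR$ onto $\wp(\eta)$.
\end{thm}

\begin{proof}
See the proofs of \cite[28.15]{Kanamori} and \cite[Theorem~2.8]{IT}.
\end{proof}

\begin{thm}[Woodin]\label{thm:LTR}
Assume $\ZF+\AD^+$. Then $\LPR$ satisfies $\AD^+$. If it does not satisfy $\AD_{\RR}$, then it is equal to $\LL(T,\RR)$ for some set $T$ of ordinals.
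\end{thm}

\begin{proof}
See \cite{Larson} and \cite[Theorem~2.9]{IT}.
\end{proof}

For a countably complete ultrafilter $\nu$ on $\kappa^{<\omega}$, we write $j_{\nu}(\kappa^+)$ for the order type of the set of functions from $\kappa^{<\omega}$ to $\kappa^+$ modulo $\nu$.

\begin{thm}\label{thm:Suslin}
Assume $\ZF+\AD^++\AD_{\RR}$, and let $\kappa<\Theta$ be an infinite cardinal.
\begin{enumerate}
\item (Kunen) Every countably complete ultrafilter on $\kappa^{<\omega}$ is $\OD$.
\item (Martin, Solovay, Woodin) If $B$ is $\kappa$-Suslin, then there is a sequence $(\nu_i\mid i<\omega)$ of countably complete ultrafilters on $\kappa^{<\omega}$ such that $\RR\setminus B$ is $\lambda$-Suslin, where $\lambda=\sup_{i<\omega}j_{\nu_i}(\kappa^+)$.
\item (Kechris) If $\kappa$ is a Suslin cardinal, then the $\kappa$-Suslin sets are not closed under complements.
\item (Steel, Woodin) The Suslin cardinals form a closed unbounded subset of $\Theta$.
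\end{enumerate}
\end{thm}

\begin{proof}
For (1), see \cite[28.21]{Kanamori}. For (3), and for the closure of the Suslin cardinals below their supremum, see \cite[Section~3]{Jackson}. They are unbounded in $\Theta$ by Theorems~\ref{thm:allSuslin} and~\ref{thm:coding}. For (2), since $\kappa$ is below a Suslin cardinal, every tree on $\omega\times\kappa$ is weakly homogeneous by \cite{MW}. The associated Martin--Solovay tree is a tree on $\omega\times\lambda$ which projects to the complement; see \cite{MW} and \cite{Jackson}.

Some of these sources work in $\ZF+\AD+\DC$. This is harmless, since they can be applied in $\LL(C,\RR)$ for a set $C$ of sufficiently large Wadge rank. That model satisfies $\DC$, contains $\wp(\kappa^+)$, and is definable from the Wadge rank of $C$.
\end{proof}

\begin{thm}[Ikegami and Trang]\label{thm:IT}
Assume $\ZF+\AD^++\VLPR$. If a set generic extension $V[G]$ satisfies $\AD$, then $\Theta^{V[G]}=\Theta^V$.
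\end{thm}

\begin{proof}
Otherwise, apply \cite[Theorem~3.1]{IT} below a condition in $G$ which forces that $\Theta$ increases.
\end{proof}

The next lemma is standard. Its last two parts rest on an argument of Solovay~\cite{Solovay}.

\begin{lem}\label{lem:theta}
Assume $\ZF+\AD^++\AD_{\RR}$. Let $S$ be a set of ordinals and $\theta=\theta(S)$.
\begin{enumerate}
\item If an ordinal $\alpha$ is the range of an $S$-definable function on a set of reals, then $\alpha<\theta$.
\item Every $S$-definable function from a set of reals to $\theta$ has bounded range. In particular, $\theta$ is a limit ordinal with no $\OD_S$ ladder.
\item If $\omega\le\eta<\theta$, then every tree on $\omega\times\eta$ is $S$-definable.
\item $\theta<\Theta$.
\item There is a $\gamma<\theta$ such that every wellfounded relation on $\RR$ which is $\eta$-Suslin for some $\eta<\theta$ has rank less than $\gamma$.
\end{enumerate}
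\end{lem}

\begin{proof}
For (1), we may assume $\alpha>0$. For each real $x$, let $f_x$ be the least $\OD_{S,x}$ surjection from $\RR$ onto $\alpha$ if there is one, and the constant function $0$ otherwise. Then $(x,y)\mapsto f_x(y)$ is an $\OD_S$ surjection onto $\alpha$. It induces one onto each smaller non-zero ordinal, so $\alpha<\theta$.

For (2), it is clear that $\theta$ is a limit ordinal. For $\alpha<\theta$, let $g_{\alpha}$ be the least $\OD_S$ surjection from $\RR$ onto $\alpha+1$. If $f$ were $S$-definable with cofinal range in $\theta$, then $(y,z)\mapsto g_{f(y)}(z)$ would be $S$-definable with range $\theta$, contrary to (1).

For (3), use Theorem~\ref{thm:coding} and a constructible bijection between $\eta$ and $(\omega\times\eta)^{<\omega}$.

For (4), let $R=\{(x,y)\in\RR\times\RR\mid y\text{ is not }\OD_{S,x}\}$. Every section $R_x$ is nonempty. If $R$ were the projection of an $\OD_{S,x}$ tree, then the leftmost branch of the section of that tree at $x$ would give an $\OD_{S,x}$ element of $R_x$, which is absurd. So by (3), $R$ is not $\eta$-Suslin for any $\eta<\theta$. Since $R$ is $\eta$-Suslin for some $\eta<\Theta$, we have $\theta<\Theta$.

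For (5), by the previous paragraph and Wadge's Lemma, every set which is $\eta$-Suslin for some $\eta<\theta$ is a continuous preimage of the complement of $R$. For a real $e$ coding a continuous function, let $R^e$ be the corresponding preimage. If $R^e$ is a wellfounded relation, then its rank function is $S$-definable, so its rank is less than $\theta$ by (1). The function sending each such $e$ to the rank of $R^e$ is $\OD_S$, so it is bounded in $\theta$ by (2).
\end{proof}

The proof of the Kunen--Martin theorem gives the following absoluteness, with no use of $\DC$.

\begin{lem}\label{lem:absolute}
Assume $\ZF$. Let $M$ be an inner model and $T\in M$ be a tree on $\omega\times\omega\times\eta$. If $\pr[T]^M$ is a wellfounded relation of rank $\alpha$ in $M$, then $\pr[T]$ is a wellfounded relation of rank at least $\alpha$ in $V$.
\end{lem}

\begin{proof}
Let $K$ consist of all pairs $\bigl((a_i\mid i\le n),(b_i\mid i<n)\bigr)$ with $n<\omega$, $a_i\in\omega^n$, $b_i\in\eta^n$, and $(a_{i+1},a_i,b_i)\in T$ for all $i<n$. One such pair properly extends another if its $n$ is larger and each old coordinate is extended. An infinite chain of proper extensions in $M$ would give an infinite descending sequence in $\pr[T]^M$. Since $K$ is wellorderable in $M$, there is an ordinal valued function $h\in M$ on $K$ which decreases under proper extension.

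In $V$, for $(x',x)\in\pr[T]$, let $\ell(x',x)\in\eta^{\omega}$ be the leftmost witness. To a finite descending sequence $(x_0,\ldots,x_n)$ in $\pr[T]$, assign the ordinal
\[
h\bigl((x_i\upharpoonright n\mid i\le n),(\ell(x_{i+1},x_i)\upharpoonright n\mid i<n)\bigr).
\]
This ordinal decreases when the sequence is extended. Given a nonempty set $Y$ of reals, take a finite descending sequence from $Y$ whose ordinal is least. Its last term is minimal in $Y$. Hence $\pr[T]$ is wellfounded. It contains $\pr[T]^M$, so its rank is at least $\alpha$.
\end{proof}

Finally, Section~\ref{sec:collapse} uses the following facts about $\omega_1$.

\begin{thm}\label{thm:omega1}
Assume $\ZF+\AD$.
\begin{enumerate}
\item (Solovay) The club filter on $\omega_1$ is a countably complete ultrafilter, and every subset of $\omega_1$ is in $\LL[r]$ for some real $r$. For each real $r$, club many countable ordinals are regular in $\LL[r]$.
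\item (Moschovakis) Every $Z\subseteq\WO\times\RR$ has a $\boldsymbol{\Sigma}^1_2$ subset $Z^*$ such that $\{|w|\mid(w,y)\in Z^*\}=\{|w|\mid(w,y)\in Z\}$.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), see \cite[Section~28]{Kanamori}; the last sentence holds because $r^{\#}$ exists. Item (2) is an instance of the Coding Lemma; see \cite[Section~7D]{Mos}.
\end{proof}

\section{On ordinals of countable cofinality in inner models}\label{sec:cofinality}

The goal of this section is the following theorem:

\begin{thm}\label{thm:cofinality}
Assume $\ZF+\AD^++\AD_{\RR}+\VLPR$. Let $M$ be an inner model of $\ZF$ with $\RR\not\subseteq M$, and let $\zeta<\Theta$ have cofinality $\omega$ in $M$. If $S$ is a set of ordinals and $\zeta^{\omega}\cap M$ is $\OD_S$, then $\zeta$ has cofinality $\omega$ in $\HOD_S$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:cofinality}]
Let $\mathcal{L}$ be the set of ladders in $\zeta$ which belong to $M$. It is nonempty and $\OD_S$. By Lemma~\ref{lem:bounded}, it is bounded by some $t\in\zeta^{\omega}$. We will use only these three properties to find an $\OD_S$ ladder in $\zeta$. Note that nothing is known about the definability of $t$.

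We first treat countable ordinals.

\begin{claim}\label{claim:countable}
Let $S'$ be a set of ordinals, $\gamma$ be a countable limit ordinal, and $\mathcal{K}$ be a nonempty bounded $\OD_{S'}$ set of ladders in $\gamma$. Then there is an $\OD_{S'}$ ladder in $\gamma$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:countable}]
Let $B$ be the set of pairs $(w,y)\in\WO\times\RR$ with $|w|=\gamma$ which code an element of $\mathcal{K}$. It is a nonempty $\OD_{S'}$ set of reals. Let $E$ and $\phi$ be as in Theorem~\ref{thm:codes} for $B$ and $S'$. For a real $x$, let $H_x$ be $\HOD_E$ as computed in $\LL[E,x]$. The model $H_x$ and its canonical wellorder depend only on the Turing degree of $x$.

Fix $z\in B$, and let $x$ be any real computing $z$. We show that $H_x$ contains a ladder in $\gamma$. In $\LL[E,x]$, let $\QQ\in H_x$ be the Vop\v{e}nka algebra, a copy on an ordinal of the nonempty $\OD_E$ sets of reals ordered by inclusion. By Vop\v{e}nka's theorem (see \cite[Theorem~15.46]{Jech}), $z=\dot{z}^{g_0}$ for a name $\dot{z}\in H_x$ and a $\QQ$-generic filter $g_0$ over $H_x$. The set $\wp(\RR)^{\LL[E,x]}$ is countable in $V$. Hence so are $\QQ$ and $\wp(\QQ)\cap H_x$.

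Since $z\in B$, there are $p\in g_0$ and a name $\dot{s}\in H_x$ such that over $H_x$,
\[
p\Vdash\text{``$\dot{z}$ codes a ladder $\dot{s}$ in $\gamma$, and $\LL[E,\dot{z}]\models\phi[E,\dot{z}]$''.}
\]
If $g\in V$ is any generic filter over $H_x$ containing $p$, then $\dot{z}^g\in B$ by the choice of $E$ and $\phi$. So $\dot{s}^g\in\mathcal{K}$. As $\mathcal{K}$ is bounded, Lemma~\ref{lem:generic} shows that $H_x$ contains a ladder in $\gamma$.

Whenever $H_x$ contains a ladder in $\gamma$, let $u_x$ be the least one in the canonical wellorder of $H_x$. The function $x\mapsto u_x$ is Turing invariant, is defined on a cone, and is definable from $E$ and $\gamma$. Since $\gamma$ is countable, for each $n$ the value $u_x(n)$ is constant on a cone. The intersection of countably many cones contains a cone, so $u_x$ itself is constant on a cone. This constant value is a ladder in $\gamma$. It is definable from $E$ and $\gamma$, and so it is $\OD_{S'}$.
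\end{proof}

We now pass from countable ordinals to $\zeta$. Let $\mu_{\zeta}$ be as in Lemma~\ref{lem:measure}. Since $\zeta$ has cofinality $\omega$, almost every $\tau\in\wp_{\omega_1}(\zeta)$ is cofinal in $\zeta$. For a cofinal $\tau$, define
\[
c_{\tau}\colon\zeta\to\otp(\tau),\qquad c_{\tau}(\xi)=\otp(\tau\cap\xi).
\]
This is a nondecreasing surjection onto a countable limit ordinal. Therefore
\[
\mathcal{K}_{\tau}=\{c_{\tau}\circ s\mid s\in\mathcal{L}\}
\]
is a nonempty set of ladders in $\otp(\tau)$. It is $\OD_{S,\tau}$ and is bounded by $c_{\tau}\circ t$.

Apply Claim~\ref{claim:countable} to $\mathcal{K}_{\tau}$, with $S'$ the canonical set of ordinals coding the pair $(S,\tau)$. Composing the resulting ladder with the increasing enumeration of $\tau$, we get an $\OD_{S,\tau}$ ladder in $\zeta$ with values in $\tau$. Let $v_{\tau}$ be the least such ladder in the canonical wellorder of the $\OD_{S,\tau}$ sets. The function $\tau\mapsto v_{\tau}$ is $\OD_S$.

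For each $n$ we have $v_{\tau}(n)\in\tau$, so there is a unique ordinal $v(n)$ with $v_{\tau}(n)=v(n)$ for almost every $\tau$. By countable completeness, $v=v_{\tau}$ for almost every $\tau$. Hence $v$ is a ladder in $\zeta$. Since $\mu_{\zeta}$ is $\OD$, the ladder $v$ is $\OD_S$, and so it belongs to $\HOD_S$.
\end{proof}

\section{On nested models with the same $\Theta$}\label{sec:rigidity}

We now prove the two main theorems:

\begin{thm}\label{thm:rigidity}
Assume $\ZF+\AD+\VLPR$. Let $M$ be an inner model of $\ZF+\AD^+$ with $\Theta^M=\Theta$. If $\AD^++\AD_{\RR}$ holds in at least one of $M$ and $V$, then $M=V$.
\end{thm}

\begin{thm}\label{thm:forcing}
Assume $\ZF+\AD^++\AD_{\RR}+\VLPR$. Let $\PP$ be any poset and $G$ be a $\PP$-generic filter over $V$ such that $\AD$ holds in $V[G]$. If $V\subseteq\LPR^{V[G]}$, then $V[G]$ has no new real and no new set of reals. In particular, if $V[G]$ satisfies $\VLPR$, then $V[G]=V$.
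\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
\setcounter{claim}{0}
Let $P=\wp(\RR)^M$. The model $\LL(P)\subseteq M$ has the same reals and the same $\Theta$ as $M$. It satisfies $\AD^+$ by Theorem~\ref{thm:LTR}. It satisfies $\AD_{\RR}$ if $M$ does, because strategies in real games are coded by sets of reals. So we may assume that $M=\LL(P)$.

\begin{claim}\label{claim:up}
$\AD^++\AD_{\RR}$ holds in $V$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:up}]
We may assume that $\AD^++\AD_{\RR}$ holds in $M$. By Theorem~\ref{thm:allSuslin}, it suffices to show that every set of reals is Suslin in $V$. Suppose $B$ is not. By Wadge's Lemma, every Suslin set is a continuous preimage of $\RR\setminus B$.

For a real $e$ coding a continuous function, let $B^e$ be the corresponding preimage. Consider the function which sends $(e,x)$ to the rank of $x$ in $B^e$ whenever $B^e$ is a wellfounded relation. Its range is an ordinal $\gamma<\Theta$, and every Suslin wellfounded relation has rank at most $\gamma$.

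Since $\gamma<\Theta^M$, in $M$ there is a wellfounded relation on the reals of rank greater than $\gamma$. It is Suslin in $M$. By Lemma~\ref{lem:absolute}, in $V$ there is a Suslin wellfounded relation of rank greater than $\gamma$, a contradiction.
\end{proof}

By Claim~\ref{claim:up}, Lemma~\ref{lem:theta} and Theorem~\ref{thm:cofinality} apply in $V$, and every set is $\OD_S$ for some set $S$ of ordinals.

\begin{claim}\label{claim:cofinal}
There is no set $S$ of ordinals such that every element of $P$ is $S$-definable. Consequently, $\AD_{\RR}$ holds in $M$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:cofinal}]
Given such an $S$, every prewellordering of reals in $M$ would have length less than $\theta(S)$ by Lemma~\ref{lem:theta}(1). Then $\Theta^M\le\theta(S)<\Theta$, contrary to our hypothesis.

If $\AD_{\RR}$ failed in $M$, then $M=\LL(T,\RR^M)$ for a set $T$ of ordinals by Theorem~\ref{thm:LTR}. Take $S$ such that $T$ and $\RR^M$ are $\OD_S$. Then every element of $M$ would be $S$-definable.
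\end{proof}

It is now enough to show that $\RR\subseteq M$. Indeed, suppose that $\RR\subseteq M$ and that $B\subseteq\RR$ is not in $P$. Then by Wadge's Lemma, every element of $P$ is a continuous preimage of $\RR\setminus B$. Taking $S$ such that $B$ is $\OD_S$, we contradict Claim~\ref{claim:cofinal}. So $\RR\subseteq M$ implies $P=\wp(\RR)$, and hence $M=V$.

Assume for a contradiction that $\RR\not\subseteq M$. Fix a set $S$ of ordinals such that $P$ is $\OD_S$, and let $\theta=\theta(S)$. Then $\theta<\Theta=\Theta^M$. The ordinal $\theta$ and the notion of $S$-definability are always computed in $V$. Since $M=\LL(P)$, we have:
\begin{itemize}
\item[$(\ast)$] If a set is ordinal definable in $M$ from finitely many $S$-definable elements of $M$, then it is $S$-definable.
\end{itemize}

\begin{claim}\label{claim:cof}
In $M$, every $\omega$-sequence of ordinals less than $\theta$ has supremum less than $\theta$.
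\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:cof}]
The set $\theta^{\omega}\cap M$ is $\OD_S$, and $M$ omits a real. If $\theta$ had cofinality $\omega$ in $M$, then Theorem~\ref{thm:cofinality} would give an $\OD_S$ ladder in $\theta$. This contradicts Lemma~\ref{lem:theta}(2).
\end{proof}

Let $I$ be the set of Suslin cardinals of $M$ below $\theta$, and let
\[
\Lambda=\{B\in P\mid M\models\text{``$B$ is $\kappa$-Suslin'' for some }\kappa\in I\}.
\]
For $\kappa\in I$, in $M$ there is a surjection from $\RR^M$ onto $\kappa$ which is definable from a tree on $\omega\times\kappa$. That tree is $S$-definable by Lemma~\ref{lem:theta}(3). So by $(\ast)$:
\begin{itemize}
\item[$(\ast\ast)$] For each $\kappa\in I$, there is an $S$-definable surjection $\rho\colon\RR^M\to\kappa$ which belongs to $M$.
\end{itemize}

\begin{claim}\label{claim:bounded}
The set $I$ is bounded in $\theta$.
\end{claim}

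\begin{proof}[Proof of Claim~\ref{claim:bounded}]
Let $\gamma<\theta$ be as in Lemma~\ref{lem:theta}(5). We may assume that there is a $\kappa\in I$ with $\kappa\ge\gamma$. Take $\rho\colon\RR^M\to\kappa$ as in $(\ast\ast)$, and let
\[
C=\{(x,y)\in\RR^M\times\RR^M\mid\rho(x)<\rho(y)\}.
\]
In $M$, this is a wellfounded relation of rank $\kappa$. If $C$ were in $\Lambda$, then by Lemma~\ref{lem:absolute}, $V$ would have a wellfounded relation of rank at least $\gamma$ which is $\eta$-Suslin for some $\eta<\theta$. By the choice of $\gamma$, we conclude that $C\notin\Lambda$.

By Wadge's Lemma in $M$, every element of $\Lambda$ is, in $M$, a continuous preimage of the complement of $C$. Work in $M$. For a real $e$ coding a continuous function, let $C^e$ be the corresponding preimage. When $C^e\in\Lambda$, let $f(e)$ be the least infinite $\eta$ such that $C^e$ is $\eta$-Suslin. The range of $f$ is $I$, and $f$ is definable in $M$ from $\rho$ and $\theta$.

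By $(\ast)$, the function $f$ is $S$-definable. So $I$ is bounded in $\theta$ by Lemma~\ref{lem:theta}(2).
\end{proof}

\begin{claim}\label{claim:complements}
If $B\in\Lambda$, then $\RR^M\setminus B\in\Lambda$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:complements}]
Let $B$ be $\kappa$-Suslin in $M$, where $\kappa\in I$, and take $\rho\colon\RR^M\to\kappa$ as in $(\ast\ast)$.

Work in $M$, where Theorem~\ref{thm:Suslin} is available by Claim~\ref{claim:cofinal}. Take $(\nu_i\mid i<\omega)$ as in Theorem~\ref{thm:Suslin}(2) for $B$, and let $\lambda_i=j_{\nu_i}(\kappa^+)$. By Theorem~\ref{thm:coding}, there is an $\OD_{\rho}$ surjection from the reals onto $\wp(\kappa)$, and hence one onto $\kappa^+$. Applying that theorem again, we get an $\OD_{\rho}$ surjection from the reals onto $\wp(\kappa^+)$, and hence one onto the set of functions from $\kappa^{<\omega}$ to $\kappa^+$. Each $\nu_i$ is $\OD$ by Theorem~\ref{thm:Suslin}(1). So for each $i$, there is an $\OD_{\rho}$ surjection from the reals onto $\lambda_i$.

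Back in $V$, each of these surjections is $S$-definable by $(\ast)$. So $\lambda_i<\theta$ for all $i$ by Lemma~\ref{lem:theta}(1). The sequence $(\lambda_i\mid i<\omega)$ is in $M$, so its supremum $\lambda$ is less than $\theta$ by Claim~\ref{claim:cof}. In $M$, the complement of $B$ is $\lambda$-Suslin. Hence it belongs to $\Lambda$.
\end{proof}

Let $\kappa^*=\sup I$. By Claim~\ref{claim:bounded}, we have $\kappa^*<\theta<\Theta^M$. By Theorem~\ref{thm:Suslin}(4) in $M$, it follows that $\kappa^*\in I$. So $\Lambda$ is exactly the class of $\kappa^*$-Suslin sets of $M$. By Theorem~\ref{thm:Suslin}(3) in $M$, this class is not closed under complements, which contradicts Claim~\ref{claim:complements}.

Therefore $\RR\subseteq M$, and Theorem~\ref{thm:rigidity} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forcing}]
Let $N=\LPR^{V[G]}$. Then $N$ satisfies $\ZF+\AD+\VLPR$. By Theorem~\ref{thm:IT}, we have $\Theta^N=\Theta^{V[G]}=\Theta^V$. By hypothesis, $V$ is an inner model of $N$ satisfying $\AD^++\AD_{\RR}$. Theorem~\ref{thm:rigidity}, applied in $N$, gives $V=N$. Thus every real and every set of reals of $V[G]$ is in $V$. If $V[G]$ satisfies $\VLPR$, then $V\subseteq V[G]=N$, and so $V[G]=V$.
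\end{proof}

\section{On the cardinals collapsed by forcings adding a real}\label{sec:collapse}

The theorems of this section use no determinacy beyond $\AD$ in the larger model. A cardinal is \emph{weakly Mahlo} if it is regular and uncountable and the regular cardinals below it form a stationary set.

\begin{thm}\label{thm:Mahlo}
Assume $\ZF+\AD$. Let $M$ be an inner model of $\ZF$ with $\RR\not\subseteq M$, and let $X\in M$ be a subset of $\omega_1$ which contains a club in $V$. Then for club many $\alpha<\omega_1$, the model $M$ satisfies that $\alpha$ is regular and uncountable and that $X\cap\alpha$ is stationary in $\alpha$.
\end{thm}

\begin{thm}\label{thm:collapse}
Assume $\ZF$. Let $G$ be set generic over $V$, and suppose that $V[G]$ has a new real and satisfies $\AD$. Then in $V$, the ordinal $\omega_1^{V[G]}$ is a weakly Mahlo limit of weakly Mahlo cardinals.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:Mahlo}]
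For each countable limit ordinal $\alpha>\omega$, we define a set $\mathcal{C}_{\alpha}\in M$.
\begin{itemize}
\item If $\cf^M(\alpha)=\omega$, then $\mathcal{C}_{\alpha}$ consists of the cofinal subsets of $\alpha$ of order type $\omega$ which are in $M$.
\item Otherwise, $\mathcal{C}_{\alpha}$ consists of the clubs $C\subseteq\alpha$ in $M$ such that $\otp(C)<\alpha$ or $C\cap X=\emptyset$.
\end{itemize}
If $\mathcal{C}_{\alpha}$ is empty, then $\alpha$ is as in the conclusion. So suppose that the theorem fails. By Theorem~\ref{thm:omega1}(1), there is a club $D\subseteq X$ of limit ordinals above $\omega$ such that $\mathcal{C}_{\alpha}\neq\emptyset$ for all $\alpha\in D$.

Let $Z$ be the set of $(w,y)\in\WO\times\RR$ such that $|w|\in D$ and the range of the function coded by $(w,y)$ is in $\mathcal{C}_{|w|}$. Let $Z^*\subseteq Z$ be as in Theorem~\ref{thm:omega1}(2). Choose a real $r$ such that $Z^*$ is $\Sigma^1_2(r)$ and $D\in\LL[r]$. Let $\alpha<\omega_1$ be a limit point of $D$ which is regular in $\LL[r]$. Let $\QQ=\mathrm{Col}(\omega,\alpha)$. Below, \emph{generic} means $\QQ$-generic over $\LL[r]$ and belonging to $V$. Since $\wp(\QQ)\cap\LL[r]$ is countable, every condition lies in a generic filter.

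If $g$ is generic, then $\LL[r][g]$ contains some $w_0\in\WO$ with $|w_0|=\alpha$. The assertion that there is a $(w,y)\in Z^*$ with $w$ isomorphic to $w_0$ is $\Sigma^1_2(r,w_0)$ and is true in $V$. By Shoenfield absoluteness, it holds in $\LL[r][g]$. So there are $p\in\QQ$ and a name $\dot{C}\in\LL[r]$ such that $p$ forces that $\dot{C}$ is the range of the function coded by some $(w,y)\in Z^*$ with $|w|=\alpha$. Here $Z^*$ is interpreted by its definition. By absoluteness again,
\[
\dot{C}^g\in\mathcal{C}_{\alpha}\quad\text{for every generic filter $g$ containing $p$.}
\]

\begin{case}
When $\cf^M(\alpha)=\omega$.
\end{case}

Then $p$ forces that the increasing enumeration of $\dot{C}$ is a ladder in $\alpha$, and all its interpretations by generic filters containing $p$ lie in $M$. By Lemmas~\ref{lem:bounded} and~\ref{lem:generic}, $\LL[r]$ contains a ladder in $\alpha$. This is impossible, since $\alpha>\omega$ is regular in $\LL[r]$.

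\begin{case}
When $\cf^M(\alpha)>\omega$.
\end{case}

Say that a condition $q\le p$ is \emph{free above} $\beta<\alpha$ if for every $\xi<\alpha$, some extension of $q$ forces $\dot{C}\cap[\beta,\xi]=\emptyset$. If $q$ is free above $\beta$, then it is free above all larger ordinals below $\alpha$.

We first check that every $q\le p$ is free above some ordinal. Otherwise there are $q\le p$ and a function $f\colon\alpha\to\alpha$ in $\LL[r]$ such that $q$ forces $\dot{C}\cap[\beta,f(\beta)]\neq\emptyset$ for all $\beta<\alpha$. Let $F$ be the set of limit ordinals below $\alpha$ which are closed under $f$. In $\LL[r]$, both $F$ and $D\cap\alpha$ are clubs in the regular uncountable cardinal $\alpha$. So $F$ has order type $\alpha$ and meets $X$. If $g$ is generic and contains $q$, then $F\subseteq\dot{C}^g$ because $\dot{C}^g$ is closed. This contradicts $\dot{C}^g\in\mathcal{C}_{\alpha}$.

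We now build two generic filters whose clubs have bounded intersection. Let $(O_n\mid n<\omega)$ list the dense open subsets of $\QQ$ in $\LL[r]$, and let $(\alpha_n\mid n<\omega)$ be a ladder in $\alpha$. Put $q_0=q'_0=p$, and pick $\beta_0<\beta'_0<\alpha$ such that $p$ is free above $\beta_0$. Suppose that $q_n$ is free above $\beta_n$, that $q'_n$ is free above $\beta'_n$, and that $\beta_n<\beta'_n$. Make the following choices in order:
\begin{enumerate}
\item a condition $q_{n+1}\le q_n$ in $O_n$ which forces $\dot{C}\cap[\beta_n,\beta'_n]=\emptyset$,
\item an ordinal $\beta_{n+1}>\max\{\beta'_n,\alpha_n\}$ above which $q_{n+1}$ is free,
\item a condition $q'_{n+1}\le q'_n$ in $O_n$ which forces $\dot{C}\cap[\beta'_n,\beta_{n+1}]=\emptyset$, and
\item an ordinal $\beta'_{n+1}>\beta_{n+1}$ above which $q'_{n+1}$ is free.
\end{enumerate}
The two descending sequences generate generic filters $g$ and $g'$ containing $p$. The intervals in (1) and (3) cover $[\beta_0,\alpha)$, so $\dot{C}^g\cap\dot{C}^{g'}\subseteq\beta_0$. However, $\dot{C}^g$ and $\dot{C}^{g'}$ are clubs in $\alpha$ which belong to $M$, and $\cf^M(\alpha)>\omega$. So their intersection is unbounded in $\alpha$.

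Both cases lead to a contradiction, which proves Theorem~\ref{thm:Mahlo}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
Let $\kappa=\omega_1^{V[G]}$. It is regular in $V[G]$, hence in $V$. We apply Theorem~\ref{thm:Mahlo} twice in $V[G]$, with $M=V$. First take $X=\kappa$. This shows that the set $Y$ of regular cardinals of $V$ below $\kappa$ contains a club in $V[G]$. So $Y$ meets every club of $\kappa$ in $V$, and $\kappa$ is weakly Mahlo in $V$. Next take $X=Y$. This shows that unboundedly many $\alpha<\kappa$ are weakly Mahlo in $V$.
\end{proof}

\section{Questions}\label{sec:Q}

Two cases of the problem for natural models are not covered by our arguments.

\begin{Q}\label{q1}
Assume $\ZF+\AD+\text{``}V=\LL(\RR)\text{''}$. If $M$ is an inner model of $\ZF+\AD$ with $\Theta^M=\Theta$, must $M=V$? Must every poset which adds a real destroy $\AD$?
\end{Q}

The proof of Theorem~\ref{thm:rigidity} takes place at an ordinal $\theta(S)$ strictly below $\Theta$, and $\LL(\RR)$ has no such ordinal. By Theorems~\ref{thm:IT} and~\ref{thm:collapse}, a poset giving a negative answer to the second part of Question~\ref{q1} would preserve $\Theta$ and make the least weakly Mahlo cardinal countable.

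\begin{Q}
Can the hypothesis $V\subseteq\LPR^{V[G]}$ be dropped from the first assertion of Theorem~\ref{thm:forcing}?
\end{Q}

This hypothesis makes $\wp(\RR)^V$ ordinal definable from a set of ordinals inside a natural model, which is what allows us to use Theorem~\ref{thm:codes}.

\end{document}
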